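\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\wmst}{w_{\mathrm{MST}}}

\title{A Simple Analysis of Differentially Private Algorithms\\
for Partially Dynamic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A differentially private algorithm for a changing graph must publish a statistic after each of $T$ updates while hiding any single edge or node. Fichtenberger, Henzinger and Ost (ESA 2021) showed that, if the graph only grows or only shrinks, additive error proportional to $\log^{3/2}T$ is achievable for minimum spanning tree, edge count, the number of high-degree nodes, the degree histogram, triangle count and $k$-star count.

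We give a short, self-contained proof of their theorem. One observation replaces the separate sensitivity analyses: on two adjacent inputs, the objects that avoid the place where the inputs differ cancel, and the number of remaining objects is small and monotone in time. The same argument covers edge and node privacy, covers insertions and deletions, and turns the minimum spanning tree into one more counting problem.
\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS06} asks that the output distribution of an algorithm barely change when the data of one individual is added or removed. Under \emph{continual observation}~\cite{DNPR10,CSS11} the data changes over time, and a new answer is due after each of $T$ updates. One individual can then influence all $T$ answers, and protecting the answers separately makes the error polynomial in $T$.

We consider inputs that are graphs. A sequence of graphs is \emph{partially dynamic} if its updates are all insertions or all deletions. An algorithm is \emph{edge}-differentially private if it hides one edge, and \emph{node}-differentially private if it hides one node together with its edges. The first main theorem of Fichtenberger, Henzinger and Ost~\cite{FHO21} states that six basic functions of a partially dynamic graph can be released with error polylogarithmic in $T$. We give a simpler proof of this theorem.

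\begin{table}[t]
\caption{Additive errors on partially dynamic sequences of length $T$. Here $D\ge1$ bounds the degrees, $W$ bounds the edge weights, and $\Lambda=\log(1/\delta)/\eps$. The constants $C_f$ are those of Lemma~\ref{lem:bounds}.}
\label{tbl:results}
\medskip
\centering
\begin{tabular}{lrrr}
\toprule
Graph function $f$ & $C_f$ & edge-adjacency & node-adjacency\\
\midrule
min.\ spanning tree & $16W$ & $O(W\log^{3/2}T\cdot\Lambda)$ & $O(DW\log^{3/2}T\cdot\Lambda)$\\
edge count & $4$ & $O(\log^{3/2}T\cdot\Lambda)$ & $O(D\log^{3/2}T\cdot\Lambda)$\\
high-degree nodes & $8$ & $O(\log^{3/2}T\cdot\Lambda)$ & $O(D\log^{3/2}T\cdot\Lambda)$\\
degree histogram & $16(D+1)$ & $O(D\log^{3/2}T\cdot\Lambda)$ & $O(D^2\log^{3/2}T\cdot\Lambda)$\\
triangle count & $4D$ & $O(D\log^{3/2}T\cdot\Lambda)$ & $O(D^2\log^{3/2}T\cdot\Lambda)$\\
$k$-star count & $8D^{k-1}$ & $O(D^{k-1}\log^{3/2}T\cdot\Lambda)$ & $O(D^k\log^{3/2}T\cdot\Lambda)$\\
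\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[{\cite[Theorem~1]{FHO21}}; see Section~\ref{sec:mechanisms}]\label{thm:main}
Let $T\ge2$, $\eps>0$ and $0<\delta<1$. Each function in Table~\ref{tbl:results} has an $\eps$-edge-differentially private and an $\eps$-node-differentially private algorithm on partially dynamic sequences of length $T$. At each time step, with probability at least $1-\delta$, the additive error is as listed in the table. An algorithm needs the degree bound $D$ only if $D$ appears in its error bound.
\end{theorem}

The conventions are those of~\cite{FHO21}. The parameters $T$, $D$ and $W$ are public, and an algorithm that uses $D$ or $W$ is private on the inputs that respect it. The failure probability refers to one released number, that is, to one time step and, for the histogram, one bin. A union bound gives a guarantee for all of them at once. The edge-private entry for $k$-stars is stated with $D^k$ in~\cite{FHO21}, but the sensitivity bound proved there also gives $D^{k-1}$.

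\medskip\noindent\textbf{\sffamily Technical contribution.}
The algorithm is the binary mechanism, as in~\cite{FHO21}. It is private as soon as the gap $f(G_t)-f(G'_t)$ between two adjacent inputs has small total variation over time, and the work lies in bounding this variation. The existing proofs do so one function at a time, by examining how the two inputs respond to each update. The proof in~\cite{FHO21} imports five node bounds from Song et al.~\cite{SLMVC18} and proves five edge bounds. It then gives two further arguments for the minimum spanning tree, one for each notion of adjacency, which follow how tree edges get replaced in the two inputs. Deletions are handled by reversing time.

We never examine an update. Suppose that $f$ counts objects of some kind, and discard those that avoid the nodes and edges on which the inputs differ. The discarded objects are the same in both inputs. The number of remaining objects is small and monotone in time, so its variation is small \emph{in each input on its own}. This applies to subgraphs, to high-degree nodes and to connected components. The degree histogram and the weight of a minimum spanning tree are signed sums of such counts. The argument sees only how many nodes and edges differ, so it treats both notions of adjacency and both directions of time together. It also does not need the graphs to be connected. The price is a constant factor in the error.

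\medskip\noindent\textbf{\sffamily Related Work.}
The binary mechanism is due to Dwork et al.~\cite{DNPR10} and Chan et al.~\cite{CSS11}. We index it like a Fenwick tree~\cite{Fen94}, and we include its standard analysis for completeness. Song et al.~\cite{SLMVC18} introduced difference sequences for private graph statistics, and Fichtenberger et al.~\cite{FHO21} combined them with the binary mechanism. Song et al.\ bound the sensitivity of a subgraph count by the number of copies that one node can add. This is essentially the subgraph case of our argument.

The closest later work is by Jain, Smith and Wagaman~\cite{JSW24}, who make node privacy unconditional, in the sense of approximate differential privacy, on incremental inputs. Their Lemma~5.4 sharpens the edge bounds of~\cite{FHO21} and adds the number of connected components, again function by function. They also measure a change of one node by the number of edges it affects, as we do. The formula for the spanning tree weight in terms of component counts is from Chazelle, Rubinfeld and Trevisan~\cite{CRT05}, and Blocki et al.~\cite{BGMZ22} used their reduction for privacy on static graphs. Our contribution is the common cancellation argument, in particular its use for components and spanning trees.

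We do not revisit the lower bounds or the multiplicative approximations of~\cite{FHO21}. Polynomial lower bounds are now known for several of the six functions on fully dynamic inputs~\cite{RS24}, and for maximum matching even on incremental inputs~\cite{AHSS25}. For counting bits with constant $\eps$, the expected maximum error over all time steps is $\Omega(\log^2T)$~\cite{BDL26,HL26}.

\section{Preliminaries}

\subsection{Graphs and Graph Sequences}

Graphs are finite, simple and undirected. For the minimum spanning tree, each edge has a weight in $\{1,\dots,W\}$, which we regard as part of the edge, and $\wmst(G)$ is the weight of a minimum spanning forest of $G$. A \emph{$k$-star} is a node together with $k\ge1$ of its edges. We write $n_\tau(G)$ for the number of nodes of degree at least $\tau\ge 0$. The \emph{degree histogram} is the vector $(n_j-n_{j+1})_{j=0}^{D}$.

A graph sequence $\G=(G_1,\dots,G_T)$ is \emph{incremental} if $G_1\subseteq\dots\subseteq G_T$, \emph{decremental} if $G_1\supseteq\dots\supseteq G_T$, and \emph{partially dynamic} in either case. One update may involve any number of nodes and edges. We write $f(\G)=(f(G_1),\dots,f(G_T))$.

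The \emph{variation} of a sequence $x=(x_1,\dots,x_T)$ in $\reals^m$ is
\[
\TV(x)=\sum_{t=1}^T\|x_t-x_{t-1}\|_1,\qquad\text{where } x_0:=0 .
\]
It is a norm, and it equals the sum of the variations of the $m$ coordinates. The maximum of $\TV(f(\G)-f(\G'))$ over adjacent inputs is what~\cite{FHO21} calls the continuous global sensitivity of the difference sequence of $f$.

\subsection{Differential Privacy}

\begin{definition}[Adjacency]\label{def:adj}
Let $\G,\G'$ be partially dynamic sequences of length $T$. A node or edge is \emph{disputed} if, for some $t$, it belongs to exactly one of $G_t$ and $G'_t$. The sequences are \emph{edge-adjacent} if nothing is disputed except one edge. They are \emph{node-adjacent} if nothing is disputed except one node and edges incident to it.
\end{definition}

Partially dynamic sequences that are adjacent in the sense of~\cite[Section~2.2]{FHO21} are adjacent in this sense, since they start from the same graph and their updates agree on all other nodes and edges.

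An algorithm $\mathcal A$ is \emph{$\eps$-differentially private} if $\Pr[\mathcal A(\G)\in O]\le e^{\eps}\Pr[\mathcal A(\G')\in O]$ for all adjacent $\G,\G'$ and all measurable sets $O$ of output sequences. The two kinds of adjacency give edge and node privacy. The Laplace distribution $\Lap(b)$ has density $e^{-|u|/b}/(2b)$ and moment generating function $1/(1-\lambda^2b^2)$ for $|\lambda|<1/b$. We use one fact about privacy.

\begin{fact}[Laplace mechanism~\cite{DMNS06}]\label{fact:laplace}
Let $q$ map inputs to real vectors, with $\|q(\G)-q(\G')\|_1\le\Delta$ for all adjacent $\G,\G'$. Adding independent $\Lap(\Delta/\eps)$ noise to each coordinate of $q(\G)$ is $\eps$-differentially private, and so is releasing any function of the noisy vector.
\end{fact}

\section{Mechanisms Based on Variation}\label{sec:mechanisms}

We first show that small variation suffices for a private algorithm. We then bound the variation for all six functions.

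\subsection{Graph Functions via the Binary Mechanism}

Let $L=\lfloor\log_2T\rfloor+1$, and let $p(t)$ be $t$ with its lowest nonzero binary digit set to zero.

\begin{algorithm}[ht]
\caption{Binary mechanism for a graph function $f$ with values in $\reals^m$}
\label{alg:binary}
$b\gets L\Gamma/\eps$, \ $Z_0\gets0$\;
\For{$t=1,\dots,T$}{
  draw $\gamma_t\in\reals^m$ with independent $\Lap(b)$ coordinates\;
  $Z_t\gets Z_{p(t)}+\gamma_t$\;
  release $y_t=f(G_t)+Z_t$\;
}
\end{algorithm}

\begin{lemma}\label{lem:binary}
Suppose that $\TV(f(\G)-f(\G'))\le\Gamma$ for all adjacent $\G,\G'$. Then Algorithm~\ref{alg:binary} is $\eps$-differentially private, and each released number has error at most $\sqrt2\,\Gamma L^{3/2}\ln(4/\delta)/\eps$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
\textbf{\sffamily Privacy.} Put $x=f(\G)$ and $x_0=y_0=0$. The output is determined by the vectors
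\[
y_t-y_{p(t)}=(x_t-x_{p(t)})+\gamma_t,\qquad t=1,\dots,T .
\]
The intervals $(p(t),t]$ have lengths in $\{1,2,4,\dots,2^{L-1}\}$, and intervals of equal length are disjoint. So each time step lies in at most $L$ of them. For $z=f(\G)-f(\G')$, the triangle inequality now gives $\sum_t\|z_t-z_{p(t)}\|_1\le L\cdot\TV(z)\le L\Gamma$, and Fact~\ref{fact:laplace} applies.

\textbf{\sffamily Error.} A coordinate $Z$ of $Z_t$ is a sum of at most $L$ independent $\Lap(b)$ variables, one for each nonzero digit of $t$. For $\lambda=1/(b\sqrt{2L})$ we have $\mathbb E\,e^{\pm\lambda Z}\le(1-\frac1{2L})^{-L}\le2$. By Markov's inequality, $\Pr[|Z|>\ln(4/\delta)/\lambda]\le\delta$.
\end{proof}

\subsection{Bounds on Variation}

Call a graph function \emph{monotone} if it never decreases, or never increases, when nodes and edges are added. The next lemma is the only place in this subsection where the order of the graphs matters.

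\begin{lemma}[Cancellation]\label{lem:cancel}
Let $\G,\G'$ be partially dynamic, and let $g$ be monotone with values in $[0,R]$ on their graphs. If $f-g$ takes the same value on $G_t$ and $G'_t$ for every $t$, then $\TV(f(\G)-f(\G'))\le4R$.
\end{lemma}

\begin{proof}
We have $f(\G)-f(\G')=g(\G)-g(\G')$. The sequence $g(\G)$ is monotone, so its variation is $g(G_1)+|g(G_T)-g(G_1)|\le2R$. The same holds for $g(\G')$.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $\G,\G'$ be partially dynamic, with at most $r$ disputed nodes and edges in total. Then $\TV(f(\G)-f(\G'))\le C_f\,r$ for each function $f$ in Table~\ref{tbl:results}. The degree bound is needed only where $C_f$ contains $D$.
\end{lemma}

\begin{proof}
Let $S$ consist of the disputed nodes and the endpoints of the disputed edges, so that $|S|\le2r$. We apply Lemma~\ref{lem:cancel} to three kinds of counts.

\textbf{\sffamily Subgraphs.} Let $f$ count edges, triangles or $k$-stars, and let $g$ count the copies that use a disputed edge. Every other copy lies in both of $G_t,G'_t$ or in neither. The function $g$ is monotone. An edge lies in at most $M$ copies, where $M=1$, $D$ or $2D^{k-1}$, respectively. Hence $g\le Mr$, and the variation is at most $4Mr$.

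\textbf{\sffamily Degrees.} Let $f=n_\tau$, and let $g(G)$ count the nodes of $S$ that are present in $G$ and have degree at least $\tau$. A node outside $S$ is absent from both of $G_t,G'_t$ or has the same edges in both. The function $g$ is monotone and at most $2r$, so the variation is at most $8r$. Each of the $D+1$ bins of the histogram is a difference $n_j-n_{j+1}$, so for the histogram it is at most $16(D+1)r$.

\textbf{\sffamily Components.} Let $N$ be the set of all nodes that occur in either sequence. Let $c_i(G)$ be the number of components of the graph on $N$ formed by the edges of $G$ of weight at most $i$. For $f=c_i$, let $g$ count the components that meet $S$. No disputed edge touches a component that avoids $S$, so these components are the same for $G_t$ and $G'_t$. Adding edges only merges components, so $g$ is monotone, and $g\le|S|\le 2r$. Hence the variation for $c_i$ is at most $8r$.

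Kruskal's algorithm selects $|N|-c_i$ edges of weight at most $i$, and therefore $c_i-c_W$ edges of weight greater than $i$. An edge of weight $w$ is counted for $i=0,\dots,w-1$, so
\[
\wmst=\sum_{i=0}^{W-1}(c_i-c_W).
\]
By the triangle inequality, the variation for $\wmst$ is at most $2W\cdot8r=16Wr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For edge-adjacent sequences we can take $r=1$. For node-adjacent sequences we can take $r=2D+1$: all edges of a partially dynamic sequence occur in its largest graph, so each of the two sequences has at most $D$ edges at the node in question. Run Algorithm~\ref{alg:binary} with $\Gamma=C_f$ or $\Gamma=(2D+1)C_f$, respectively. Lemmas~\ref{lem:binary} and~\ref{lem:bounds} give privacy and the errors in Table~\ref{tbl:results}.\footnote{For $\delta\le1/2$, use $\ln(4/\delta)\le3\ln(1/\delta)$. For $\delta>1/2$, let $a$ be the error bound at $\delta=1/2$. The noise $Z$ has a symmetric log-concave density, so $|Z|$ has a concave distribution function. Thus $\Pr[|Z|\le2(1-\delta)a]\ge1-\delta$, and $1-\delta\le\ln(1/\delta)$.}
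\end{proof}

\begin{remark}
Table~1 of~\cite{FHO21} has one more upper bound, for the edge count on fully dynamic sequences whose updates differ in a single insertion or deletion of an edge $e^*$. All later updates are common to both sequences, so once the graphs agree on $e^*$ again, they agree forever. The gap between the edge counts is therefore a constant $\pm1$ on one interval and $0$ elsewhere, and its variation is at most $2$. Lemma~\ref{lem:binary} does not use that the input is partially dynamic, so it gives the stated error $O(\log^{3/2}T\cdot\Lambda)$ here too.
\end{remark}

\end{document}
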